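# Which periodic orbits can Pyragas control stabilize?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for a periodic orbit to be exponentially stabilizable by the delayed feedback $u=K\,[x(t-T)-x(t)]$ when the gain may vary along the orbit. The result covers smooth systems and systems with relay hysteresis, with any number of inputs. Every controllable hyperbolic orbit of an autonomous system can be stabilized at any prescribed rate. For controllable forced systems of dimension at least two, the odd-number limitation is the only obstruction. Two inputs and two outputs generically suffice in every dimension. In contrast, in every dimension $n\ge3$ there is an open set of vector fields with a hyperbolic orbit that no constant gain matrix can stabilize, even with full actuation and any number of delays $T,2T,\dots$

## 1. Introduction

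Pyragas [16] proposed to stabilize an unstable orbit of period $T$ by the feedback

$$u(t)=K\,[x(t-T)-x(t)],\tag{1}$$

which vanishes on the orbit. The basic question about the method is which orbits it can stabilize. This question motivated Gurevich and Ron [7] to study equations with both delay and relay hysteresis. They proved a principle of linearized stability for symmetric two-switch orbits of linear relay systems. Their theorem tests a given gain, but does not say whether a stabilizing gain exists.

The best previous results known to me are the following.

* **Obstructions.** In a periodically forced system, a hyperbolic orbit with an odd number of real multipliers greater than 1 cannot be stabilized (Nakajima [15]). This limitation fails for autonomous systems (Fiedler et al. [6]), where it becomes a restriction on the gain (Hooton and Amann [10]). The geometric multiplicity of the multiplier 1 cannot be changed (de Wolff and Schneider [5]).
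* **Positive results for (1).** These concern special orbits, such as orbits near a Hopf bifurcation [1, 6], weakly unstable orbits [17], and orbits whose unstable multipliers lie in $(-e^2,-1)$ (see [4, 12]). For fixed points of maps, necessary and sufficient conditions were given by Zhu and Tian [20].
* **Modified schemes.** The strongest general theorem is Sieber's [18]. It replaces $x(t-T)$ by the infinite-memory average $\varepsilon\sum_{j\ge1}(1-\varepsilon)^{j-1}x(t-jT)$, and stabilizes autonomous orbits that are controllable by one input at one instant. It requires small $\varepsilon$ and leaves spectrum within $O(\varepsilon)$ of 1. The scheme (1) is the case $\varepsilon=1$. Sieber also notes that constant gains can fail when there is a single input. Other schemes use an external clock whose period is a multiple of $T$ [3, 14].

We answer the question completely for (1) with a gain that has the period of the orbit. In an autonomous system this means a gain that is a function of the state. We also show that constant gains fail robustly, even when every variable is measured and actuated.

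## 2. Setting and results

Consider

$$\dot x=f_{H(t)}(t,x,u),\qquad x\in\mathbb R^n,\quad u\in\mathbb R^m.\tag{2}$$

Here $H\in\{\pm1\}$ is a relay with input $h(x)$ and thresholds $\alpha<\beta$, as in [7]. It stays at $+1$ while $h(x)<\beta$ and switches when $h(x)$ reaches $\beta$. It stays at $-1$ while $h(x)>\alpha$ and switches when $h(x)$ reaches $\alpha$. The functions $f_\pm$ and $h$ are $C^2$. Ordinary differential equations are the case with no switches.

Let $(\gamma,H_*)$ be a $T$-periodic solution for $u=0$. We treat two cases.

* **Forced case.** The $f_\pm$ are $T$-periodic in $t$. A *gain* is a smooth $T$-periodic matrix $K(t)$.
* **Autonomous case.** The $f_\pm$ do not depend on $t$, and $\gamma$ is nonconstant with minimal period $T$. A *gain* is a smooth function $K_{H(t)}(x(t))$ of the current state.

In both cases $K(t)$ denotes the value of the gain along $\gamma$.

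Choose the time origin away from the switching times $t_i$. Put $v_i^\pm=\dot\gamma(t_i\pm)$ and $\nu_i=Dh(\gamma(t_i))$. We assume transversality: $\nu_iv_i^\pm\ne0$. The saltation matrices

$$S_i=I+\frac{(v_i^+-v_i^-)\nu_i}{\nu_iv_i^-}$$

are then invertible. Let $A(t)$ and $B(t)$ be the derivatives of $f_{H_*}$ in $x$ and $u$ along the orbit. Define $Y$ by

$$\dot Y=AY,\qquad Y(t_i+)=S_iY(t_i-),\qquad Y(0)=I.$$

The monodromy matrix is $M=Y(T)$.

Call a vector *admissible* if it lies in the range of $Y(s)^{-1}B(s)$ for some non-switching time $s\in[0,T)$. The *reachable space* $R$ is the smallest $M$-invariant subspace containing all admissible vectors. Let $d=\dim R$, let $M_c=M|_R$, and let $M_u$ be the map induced by $M$ on $\mathbb R^n/R$. The orbit is *controllable* if $R=\mathbb R^n$. This is the usual controllability of the linearization.

We call $\gamma$ *exponentially stable with rate* $\rho\in(0,1)$ if the following holds. Whenever $H(0)=H_*(0)$ and the history is measurable with $\delta=\sup_{[-T,0]}|x-\gamma|$ sufficiently small,

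$$|x(t)-\gamma(t+c)|\le C\delta\rho^{t/T}\qquad(t\ge0).$$

Here $c=0$ in the forced case, and $c$ is some phase with $|c|\le C\delta$ in the autonomous case. We call $\gamma$ *stabilizable* if some gain in (1) makes it exponentially stable. A matrix is *stable* if its spectrum lies in the open unit disc. Empty determinants equal 1.

**Theorem 1 (classification).** *Let* (P) *be the condition*

$$\det(I-M_c)>0,\quad\text{and, if }d=1,\text{ also }M_c>-e^2.$$

1. *In the forced case, $\gamma$ is stabilizable if and only if $M_u$ is stable and* (P) *holds.*
2. *In the autonomous case, $\gamma$ is stabilizable if and only if one of the following holds:*
   * *$M_u$ is stable and $\dim\ker(I-M)=1$;*
   * *1 is an algebraically simple eigenvalue of $M_u$, its other eigenvalues lie in the open unit disc, and* (P) *holds.*
3. *If $\gamma$ is controllable and stabilizable and $n\ge2$, then every rate $\rho\in(0,1)$ can be achieved.*

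For controllable orbits with $n\ge2$, the criterion is thus $\det(I-M)>0$ in the forced case and $\dim\ker(I-M)=1$ in the autonomous case. In particular, **every hyperbolic periodic orbit of every $C^2$ vector field $f$ is exponentially stable, at any prescribed rate, for**

$$\dot x(t)=f(x(t))+K(x(t))\,[x(t-T)-x(t)]$$

**with a suitable gain $K$.** The proof gives a polynomial $K$.

The full state need not be measured.

**Theorem 2 (two inputs and two outputs).** *Consider $\dot x=f(t,x)+Bu$ with $n\ge2$, without relay. Suppose that $M$ has distinct eigenvalues and, in the forced case, that $\det(I-M)>0$. Then, for almost every pair $(B,C)\in\mathbb R^{n\times2}\times\mathbb R^{2\times n}$, the orbit can be stabilized at any rate by*

$$u=K\,[Cx(t-T)-Cx(t)].$$

*In the autonomous case, the $2\times2$ gain $K$ depends only on the output $Cx(t)$. The analogous statement for one input and one output is false for every $n\ge3$.*

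The dependence of the gain on the state cannot be dropped.

**Theorem 3 (constant gains fail robustly).** *Let $n\ge3$ and $\mu>1$. There is a smooth vector field $f$ on $\mathbb R^n$ with a hyperbolic periodic orbit, whose only unstable multiplier is $\mu$, such that the orbit is unstable for*

$$\dot x(t)=f(x(t))+\sum_{j=1}^{J}K_j\,[x(t-jT)-x(t)]\tag{3}$$

*for every $J$ and all $K_1,\dots,K_J\in\mathbb R^{n\times n}$. The same instability holds for every vector field in a $C^1$-neighbourhood of $f$, with the continued orbit and its period.*

Section 7.3 also gives an explicit obstruction to constant gains for the equation of [7].

## 3. Linearized stability with hysteresis and delay

We first extend the linearization principle of [7] to nonlinear equations, arbitrary delays and arbitrary switching patterns. We use the supremum and $L^1$ norms in place of the fractional Sobolev norm of [7].

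Consider a $T$-periodic solution $\gamma$ of

$$\dot x=g_{H(t)}\big(t,x(t),x(t-\tau_1),\dots,x(t-\tau_J)\big),\qquad 0<\tau_j\le T,$$

where the $g_\pm$ are $C^2$ and either $T$-periodic in $t$ or autonomous. Until the end of Proposition 5, $T$ need not be minimal, so $\tau_j\le T$ is no restriction. Only $\nu_iv_i^-\neq0$ is needed.

The *variational equation* is the usual linearized delay equation between switching times, together with the jumps $y(t_i+)=S_iy(t_i-)$. Write $x_t=x(t+\cdot)|_{[-T,0]}$. Let $E=L^1(-T,0;\mathbb R^n)\times\mathbb R^n$, with norm

$$\|\varphi\|=\int_{-T}^0|\varphi|+|\varphi(0)|.$$

The operator $\mathcal U:y_0\mapsto y_T$ maps $E$ boundedly into the functions of bounded variation, so it is compact on $E$. In the autonomous case $\mathcal U\dot\gamma_0=\dot\gamma_0$, because $S_iv_i^-=v_i^+$. Since $\dot\gamma$ is piecewise Lipschitz,

$$\|\gamma_c-\gamma_0-c\dot\gamma_0\|=O(c^2).\tag{4}$$

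**Lemma 4.** *Let $e=x-\gamma$, let $H(0)=H_*(0)$, and let $\delta=\|e_0\|_\infty$ be small. Then $x$ exists on $[0,3T]$, its switching times $s_i$ there correspond one-to-one to the $t_i$, and*

$$\sup_{[0,3T]}|e|+\max_i|s_i-t_i|\le C\|e_0\|,\tag{5}$$

$$\|e_T-\mathcal Ue_0\|\le C\delta^2.\tag{6}$$

*Estimate* (5) *holds uniformly for initial times near 0.*

*Proof.* We prove (5) by induction over the switches. Suppose it holds up to a time at which both solutions have made $i-1$ switches. Continue both, with the relay frozen, slightly past $t_i$. The history enters the integral inequality for their difference only through its $L^1$ norm. Gronwall's inequality therefore bounds the difference by $C\|e_0\|$.

Along the continued $\gamma$, the function $h$ first reaches the active threshold at $t_i$, and does so with nonzero speed. Hence $x$ first reaches it at a time $s_i$ with $|s_i-t_i|\le C\|e_0\|$. Between $s_i$ and $t_i$ both velocities are bounded, so $e$ changes by at most $C\|e_0\|$. This proves (5).

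For (6), choose intervals $[a_i,b_i]$ of length $O(\delta)$ containing $s_i$ and $t_i$ in their interiors. Outside them, $e$ satisfies the linearized equation up to $O(\delta^2)$. On $[a_i,b_i]$, each of $x$ and $\gamma$ has velocity $v_i^-+O(\delta)$ before its own switch and $v_i^++O(\delta)$ after it. Thus

$$0=h(x(s_i))-h(\gamma(t_i))=\nu_i\big(e(a_i)+(s_i-t_i)v_i^-\big)+O(\delta^2),$$

and consequently

$$e(b_i)=e(a_i)+(s_i-t_i)(v_i^--v_i^+)+O(\delta^2)=S_ie(a_i)+O(\delta^2).$$

The variational solution with $y_0=e_0$ also satisfies $y(b_i)=S_iy(a_i)+O(\delta^2)$. On $[a_i,b_i]$ we have $e-y=O(\delta)$, which contributes $O(\delta^2)$ to integrals. Gronwall's inequality now gives $e-y=O(\delta^2)$ outside these intervals, and (6) follows. ∎

**Proposition 5.** *The orbit is exponentially stable if and only if all eigenvalues of $\mathcal U$ lie in the open unit disc, apart from an algebraically simple eigenvalue 1 in the autonomous case. If those eigenvalues have modulus less than $\rho<1$, it is stable with rate $\rho$. If $\mathcal U$ has an eigenvalue of modulus greater than 1, the orbit is unstable (orbitally, in the autonomous case).*

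*Proof.* We treat the autonomous case. For the forced case, set all phases equal to zero and replace the line $\mathbb R\dot\gamma_0$ by $\{0\}$.

*Sufficiency.* For some $\rho_1<\rho$ and some $c=O(\delta)$ we have $\|\mathcal U^Ne_0-c\dot\gamma_0\|\le C\rho_1^N\delta$. By (4)–(6),

$$\|x_{NT}-\gamma_c\|\le C\rho_1^N\delta+C_N\delta^2.$$

Apply (5), starting at phase $c$. At time $t'=(N+2)T-c$ the relay is in the state $H_*(0)$, and

$$\|x_{t'}-\gamma_0\|_\infty\le C'\rho_1^N\delta+C_N'\delta^2,$$

with $C'$ independent of $N$. For large $N$, and then small $\delta$, this is at most $\rho^{N+2}\delta$. Now iterate. The successive phase corrections are geometrically summable, and their sum is the asymptotic phase.

*Necessity.* Take $e_0=\varepsilon\varphi$ with $\varphi$ bounded. Divide the stability estimate by $\varepsilon$, and let $\varepsilon\to0$ along a sequence on which $c/\varepsilon$ converges, say to $c_0$. By (4)–(6), $\|\mathcal U^N\varphi-c_0\dot\gamma_0\|\le C\rho^N$. The range of $\mathcal U$ consists of bounded functions, so every orbit of $\mathcal U$ converges to a multiple of $\dot\gamma_0$. This gives the spectral condition.

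*Instability.* We follow [8, Theorem 5.1.5]. Let $r>1$ be the spectral radius. Choose a nonzero real or imaginary part $\varphi$ of an eigenvector with eigenvalue of modulus $r$. Both $\|\mathcal U^k\varphi\|$ and $\operatorname{dist}(\mathcal U^k\varphi,\mathbb R\dot\gamma_0)$ are comparable to $r^k$. Also $\|\mathcal U^k\|\le Cr^{3k/2}$.

Take $e_0=\varepsilon\varphi$ and put $d_k=\|e_{kT}-\varepsilon\mathcal U^k\varphi\|$. If $\varepsilon r^k$ is small and $d_j\le\varepsilon r^j$ for $j<k$, then (5) and (6) give

$$d_k\le C\sum_{j<k}r^{3(k-1-j)/2}(\varepsilon r^j)^2\le C_1(\varepsilon r^k)^2.$$

By induction this holds as long as $\varepsilon r^k\le\eta$, for a small fixed $\eta$. Take $\varepsilon=\eta r^{-k}$. By (4), the distance of $x_{kT}$ from the curve $\{\gamma_s\}$ is at least $c_1\eta-C_2\eta^2>0$. Since $k$ is arbitrary, the orbit is unstable. ∎

We return to the feedback (1). Its variational equation is

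$$\dot y=Ay+BK\,[y(t-T)-y(t)],$$

with the jumps $S_i$. Derivatives of the gain do not appear, because the bracket in (1) vanishes on $\gamma$. From now on,

$$w=z-1.$$

Let $G_K(w)$ be the value at time $T$ of the solution of

$$\dot G=w\,Y^{-1}BKY\,G,\qquad G|_{t=0}=I,\tag{7}$$

and put

$$F(z)=\det\big(I-zMG_K(w)\big).\tag{8}$$

**Lemma 6.** *The nonzero eigenvalues of $\mathcal U$ are the reciprocals of the zeros of $F$, with algebraic multiplicities.*

*Proof.* Identify $L^1(-T,0)$ with $L^1(0,T)$. Write the solution of $\dot y=(A-BK)y+BK\varphi$, $y(0)=\xi$, with the jumps $S_i$, as $\mathcal V\varphi+Z\xi$. Then

$$\mathcal U(\varphi,\xi)=\big(\mathcal V\varphi+Z\xi,\ (\mathcal V\varphi)(T)+Z(T)\xi\big).$$

The Volterra operator $\mathcal V$ has a bounded kernel, so $I-z\mathcal V$ is invertible for all $z$. The matrix $W_z=(I-z\mathcal V)^{-1}Z$ is the fundamental solution of $\dot W=(A+wBK)W$ with jumps. Thus $W_z(T)=MG_K(w)$.

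The Schur complement of $I-z\mathcal V$ in $I-z\mathcal U$ is $I-zW_z(T)$. Block elimination therefore reduces $I-z\mathcal U$ to $I\oplus(I-zW_z(T))$ by invertible entire factors. Such an equivalence preserves algebraic multiplicities [13]. ∎

For $r\ge1$, call an entire function *$r$-good* if it has no zero in $|z|\le r$, except for a simple zero at $z=1$ in the autonomous case. We have proved that **$\gamma$ is exponentially stable exactly when $F$ is 1-good, and that it has rate $\rho$ if $F$ is $1/\rho$-good.**

## 4. What a short burst of feedback can do

A function is *real entire* if it is entire and real on the real axis. Call $G(w)$ *attainable* if it is a locally uniform limit of functions $G_K$, where $K(t)$ is smooth and compactly supported in $(0,T)\setminus\{t_i\}$.

**Lemma 7.** *If $G$ is attainable and $\det(I-zMG(w))$ is $r$-good, then some gain has an $r$-good function $F$.*

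*Proof.* By Hurwitz's theorem, every sufficiently close approximation is $r$-good. In the autonomous case the simple zero stays at 1, since $F(1)=\det(I-M)=0$ for every gain.

It remains, in the autonomous case, to express $K(t)$ through the state. Let $J_\pm\subset\mathbb R/T\mathbb Z$ be the closure of $\{H_*=\pm1\}$. If $\gamma(s)=\gamma(t)$ with $s,t\in J_+$, then the relay states just after $s$ and $t$ agree, so $t-s$ is a period. Hence $\gamma$ is injective on $J_+$, and likewise on $J_-$. So $K(t)$ is a continuous function on each compact set $\gamma(J_\pm)$. Approximate it there uniformly by polynomials $K_\pm(x)$ and apply Hurwitz's theorem again. ∎

We use short pulses, following Brunovský [2] and Sieber [18]. Let $s_1\le\dots\le s_q$ be non-switching times in $[0,T)$. Take $K(t)=\sum_j\chi_j(t)K_j$, where the $\chi_j\ge0$ have integral 1 and consecutive disjoint supports shrinking to the $s_j$. Gronwall's inequality in (7) gives

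$$G_K(w)\to e^{wX_q}\cdots e^{wX_1},\qquad X_j=Y(s_j)^{-1}B(s_j)K_jY(s_j).\tag{9}$$

If $b$ is admissible at time $s_j$, we can make $X_j=bk$ for any real row vector $k$.

Let $\mathcal G_b$ be the closure of the group generated by the functions $e^{wbk}$. Times may be repeated in (9). Hence any product of elements of groups $\mathcal G_b$, with admissible vectors $b$ arranged in time order, is attainable.

The next lemma shows that one burst with the single delay $T$ can imitate a filter with arbitrarily many delays.

**Lemma 8.** *Let $b\ne0$, and let $r(w)$ be a real entire row vector with $r(w)b\equiv0$. Then $I+w\,b\,r(w)\in\mathcal G_b$.*

*Proof.* Choose $\ell$ with $\ell b=1$. For $kb=0$ and real $s$,

$$e^{swb\ell}\,e^{wbk}\,e^{-swb\ell}=I+we^{sw}bk.$$

For rows $r,\tilde r$ annihilating $b$,

$$(I+wbr)(I+wb\tilde r)=I+wb(r+\tilde r).$$

So the rows $r$ annihilating $b$ for which the conclusion holds form a closed additive group that contains the real span of all $e^{sw}k$ with $kb=0$. Difference quotients at $s=0$ give all $w^jk$. Taylor expansion finishes the proof. ∎

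## 5. Proof of Theorem 1

By (7), the range of $G-I$ lies in $R$. Therefore

$$F(z)=\det(I-zM_u)\,F_c(z),\qquad F_c(z)=\det\big(I-zM_c\,G(w)|_R\big).\tag{10}$$

For every gain, $F_c(0)=1$ and $F_c(1)=\det(I-M_c)$.

### 5.1 Assigning the spectrum

**Proposition 9.** *Let $d\ge2$, and let $p$ be a real polynomial with $p(0)=1$. Suppose that either*

* (a) *$p(1)\det(I-M_c)>0$, or*
* (b) *$p$ has a simple zero at 1 and $\dim\ker(I-M_c)=1$.*

*Then there are an attainable $G$ and a real polynomial $q$ such that $F_c=p\,e^{q}$.*

*Proof.* We work in $R$ and write $M$ for $M_c$. Rows on $R$ are extended by zero on a fixed complement.

**Step 1: a flag.** Choose an admissible vector $b\neq0$. In case (b), write $\operatorname{adj}(I-M)=v\psi$, where $v$ and $\psi$ are nonzero, $Mv=v$ and $\psi M=\psi$. In this case require also $\psi b\ne0$. Such a $b$ exists: otherwise $\ker\psi$ would be a proper invariant subspace of $R$ containing all admissible vectors.

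Build a basis $b_1=b,b_2,\dots,b_d$, with $R_j=\operatorname{span}(b_1,\dots,b_j)$, as follows. Let $j<d$.

* If $Mb_j\notin R_j$, put $b_{j+1}=Mb_j$.
* Otherwise $R_j$ is $M$-invariant. Choose an admissible $b_{j+1}\notin R_j$, and call $j$ a *break*.

Let $(b_j^*)$ be the dual basis. Put

$$N_j=I+w\,b_{j+1}b_j^*\in\mathcal G_{b_{j+1}}\quad(j\text{ a break}),\qquad N_0=e^{wbk},$$

where the row $k$ will be chosen later.

For $w\neq0$, the invertible matrices $M$, $N_0$ and $N_j$ have the following property.

> (∗) For each $1\le j<d$, exactly one of them fails to preserve $R_j$. That matrix $g$ satisfies $R_j+gR_j=R_{j+1}$.

Indeed, the exceptional matrix is $N_j$ if $j$ is a break, and $M$ otherwise.

Let $r(w)$ be as in Lemma 8. Let $G$ be the time-ordered product of the $N_j$, for $j$ a break, and of $N_0(I+wbr)$. Then $G$ is attainable. Permuting factors cyclically gives

$$F_c=\det\big(I-zN(I+wbr)\big).$$

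Here $N=N(w)$ is independent of $r$. It is a product, in some order, of $M$, $N_0$ and the $N_j$, each occurring once.

**Step 2: $b$ is a cyclic vector of $N(w)$ for every complex $w\ne0$.** This is a multiplicative version of Heymann's lemma [9] that holds for any order of the factors.

If the claim fails, there is a complex row $\eta_0\neq0$ with $\eta_0b=0$ and $\eta_0N=\lambda\eta_0$. Necessarily $\lambda\neq0$. Write $N=g_1\cdots g_l$ and put $\eta_i=\eta_{i-1}g_i$. Since $\eta_l=\lambda\eta_0$, these nonzero rows form a cycle, up to scale, with edges $g_i$.

Suppose one of the rows annihilates $R_j$, where $j<d$. This property passes in both directions across any edge that preserves $R_j$. By (∗) only one edge is excluded, so all the rows annihilate $R_j$. If $g_i$ is the excluded edge, then $\eta_{i-1}$ annihilates $R_j+g_iR_j=R_{j+1}$.

Starting from $\eta_0R_1=0$, we find a row annihilating $R_d=R$. This is a contradiction.

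**Step 3: reduction to a scalar equation.** Define the row $\ell(w)$ and the scalar $\kappa(w)$ by

$$\ell(w)x=\det[b,Nb,\dots,N^{d-2}b,x],\qquad \kappa(w)=\ell(w)N^{d-1}b.$$

Both are real entire. We have $\ell b=0$ because $d\ge2$. By Step 2, $\kappa$ has no zero other than possibly $w=0$.

Take $r=\phi\ell$, with $\phi$ a real entire function, and put $a(z)=\det(I-zN(w))$. We use the identities

$$z\operatorname{adj}(I-zN)N=\operatorname{adj}(I-zN)-aI,$$

$$\operatorname{adj}(I-zN)=\sum_{j=0}^{d-1}z^j\big(N^j+\text{a combination of lower powers of }N\big).\tag{11}$$

The formula for the determinant of a rank-one perturbation now gives

$$F_c=a-w\phi\,\ell\operatorname{adj}(I-zN)b=a(z)-w\,z^{d-1}\kappa(w)\,\phi(w).\tag{12}$$

The coefficient of $\phi$ vanishes only at $z=0$ and $z=1$. So we obtain every real entire function that agrees with $a$ to sufficiently high order at these two points.

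**Step 4: interpolation.** We have $a(0)/p(0)=1$. In case (a), $a(1)/p(1)>0$.

In case (b), $a(1)=0$, and Jacobi's formula gives

$$a'(1)=-\psi\big(M+N'(0)\big)v=a_1-(\psi b)(kv),$$

with $a_1$ independent of $k$. Choose $k$ so that $a'(1)/p'(1)>0$. In case (a), take $k=0$.

In both cases $a/p$ is holomorphic near 0 and 1, and positive at both points. By Hermite interpolation there is a real polynomial $q$ agreeing with $\log(a/p)$ to any prescribed order at these points. (This step is familiar from strong stabilization [19].) For sufficiently high order,

$$\phi=\frac{a-pe^q}{w\,z^{d-1}\kappa}$$

is real entire, and (12) gives $F_c=pe^q$. ∎

### 5.2 The case $d=1$

Here $M_c$ is a nonzero number $\mu$, and (7) gives $G|_R=e^{cw}$ with $c$ real. Every $c$ is attainable. The bound $e^2$ below is familiar for scalar gains [4, 12]. We include a proof.

**Lemma 10.** *There is a real $c$ for which $F_c(z)=1-\mu ze^{c(z-1)}$ has no zero in $|z|\le1$ if and only if $-e^2<\mu<1$.*

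*Proof.* For sufficiency take $c=1$. If $z=re^{i\theta}$ with $0<r\le1$ and $0<\theta<\pi$, then $ze^{z-1}$ has argument $\theta+r\sin\theta\in(0,\pi)$. So in the closed disc $ze^{z-1}$ is real only for real $z$, where its values lie in $[-e^{-2},1]$. This interval does not contain $1/\mu$.

If $\mu\ge1$, there is a zero in $(0,1]$ for every $c$. Now let $\mu\le-e^2$. If $c\le1$, then $F_c(-1)\le0$, and there is a zero in $[-1,0)$.

If $c>1$, choose $y_0\in(0,\pi)$ with $y_0/\sin y_0=c$. Let $\zeta$ run from 0 to $-1$ along the real axis, and then along

$$\zeta=-y\cot y+iy,\qquad0<y\le y_0.$$

On this path $|\zeta|\le c$ and $\zeta e^\zeta$ is real. Its final value is $-ce^{-c\cos y_0}$. This is at most $-ce^{c-2}$, because $c(1+\cos y_0)=y_0\cot(y_0/2)\le2$. Hence $\zeta e^\zeta=ce^c/\mu$ somewhere on the path, and $z=\zeta/c$ is a zero. ∎

### 5.3 Conclusion of the proof

First, $F_c$ can be made zero-free on the closed unit disc if and only if (P) holds. Necessity follows from the values $F_c(0)$ and $F_c(1)$, the intermediate value theorem, and Lemma 10. Sufficiency is trivial for $d=0$. It is Lemma 10 for $d=1$, and Proposition 9 with $p=1$ for $d\ge2$.

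Together with (10) and Lemma 7, this proves part 1. It also proves part 2 when 1 is an eigenvalue of $M_u$.

Consider the autonomous case when 1 is not an eigenvalue of $M_u$. By (10), $M_u$ must be stable. Also $F$ vanishes at 1 to order at least $\dim\ker(I-M)$, so this dimension must be 1.

Conversely, assume these two conditions. Then $\ker(I-M_c)=\ker(I-M)$. If $d=1$, then $M_c=1$ and $K=0$ works. If $d\ge2$, apply Proposition 9 with $p=1-z$.

Finally, if $d=n\ge2$, the limiting function $F$ is $e^q$ or $(1-z)e^q$. It is $r$-good for every $r$, which proves part 3. ∎

## 6. Proof of Theorem 2

**Step 1: a generic condition.** Suppose $CB$ is invertible, and put

$$\mathcal T(z)=(CB)^{-1}C\operatorname{adj}(I-zM)B.$$

We claim that for almost every $(B,C)$,

$$\mathcal T(z)\text{ is not a scalar matrix for any }z\in\mathbb C\setminus\{0\}.\tag{13}$$

For $n=2$ this is clear, since $M$ is not scalar.

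Let $n\ge3$. As $\mathcal T(0)=I$, the functions $\mathcal T_{12}/z$ and $\mathcal T_{21}/z$ are polynomials of degree at most $n-2$. Their resultant, taken with formal degree $n-2$, is a rational function of $(B,C)$. It suffices to find one pair for which it is nonzero.

Almost every vector $b$ is cyclic for $M$. For such $b$, (11) shows that $c\mapsto c\operatorname{adj}(I-zM)b$ maps rows bijectively onto polynomials of degree less than $n$. Take cyclic columns $b_1,b_2$ for $B$, and define the rows $c_1,c_2$ of $C$ by

$$c_1\operatorname{adj}(I-zM)b_2=z^{n-1},\qquad c_2\operatorname{adj}(I-zM)b_1=z.$$

Then $c_1b_2=c_2b_1=0$. The nonzero row $c_1$ depends only on $b_2$, and $c_2$ only on $b_1$. So $c_1b_1$ and $c_2b_2$ are nonzero for almost every choice. For such a choice $\mathcal T_{12}/z$ and $\mathcal T_{21}/z$ are nonzero multiples of $z^{n-2}$ and 1, so the resultant is nonzero.

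**Step 2: the available matrices.** Use a basis consisting of the columns of $B$ and a basis of $\ker C$. Pulses at time 0 give $\operatorname{diag}(e^{wX},I)$ for every real $2\times2$ matrix $X$. By Lemma 8, the upper block can therefore be any constant conjugate of an elementary polynomial matrix that equals $I$ at $w=0$.

These conjugates generate

$$\Gamma=\{U\in SL_2(\mathbb R[z]):U|_{z=1}=I\}.$$

To see this, factor $U$ into elementary matrices by the Euclidean algorithm. Split each factor into its value at $z=1$ and an elementary matrix equal to $I$ there. Move the constant factors to the left, where their product is $I$.

So we may take $G^{-1}=\operatorname{diag}(U,I)$ for any $U\in\Gamma$. Let $M_{22}$ be the lower right block of $M$. Since $\det G=1$ and $\det(U-I)=-\operatorname{tr}(U-I)$, expansion of $F=\det(G^{-1}-zM)$ gives

$$F=\det(I-zM)+\operatorname{tr}\big((U-I)Q\big),\qquad Q=\mathcal T-\det(I-zM_{22})\,I.$$

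By (13), $Q=z^\nu\tilde Q$, where the entries of $\tilde Q$ are coprime and $\tilde Q(1)$ is not scalar.

**Step 3: prescribing the trace.** Let $g$ be a real polynomial with $g(1)=\operatorname{tr}\tilde Q(1)$. We find $U\in\Gamma$ with $\operatorname{tr}(U\tilde Q)=g$.

The Smith normal form gives $\tilde Q=U_1\operatorname{diag}(1,\Delta)U_2$, with $U_1,U_2\in SL_2(\mathbb R[z])$ and a polynomial $\Delta$. In terms of $W=U_2UU_1$, we need

$$\det W=1,\qquad W_{11}+\Delta W_{22}=g,\qquad W(1)=W^0:=U_2(1)U_1(1).$$

For a real parameter $s$, put

$$W_{22}=W^0_{22}+sw,\qquad W_{11}=g-\Delta W_{22},\qquad \chi=W_{11}W_{22}-1.$$

Then $W_{11}(1)=W^0_{11}$ and $\chi(1)=W_{12}^0W_{21}^0$. If $W_{12}^0\ne0$, take $W_{12}=W^0_{12}$ and $W_{21}=\chi/W_{12}^0$. The case $W^0_{21}\neq0$ is symmetric.

If $W^0$ is diagonal, the coefficient of $s$ in $\chi'(1)$ is $W^0_{11}-\Delta(1)W^0_{22}$. It is nonzero, because $W^0\operatorname{diag}(1,\Delta(1))$ is similar to the nonscalar matrix $\tilde Q(1)$. Choose $s$ with $\chi'(1)=0$, and take $W_{12}=w$ and $W_{21}=\chi/w$.

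**Step 4: conclusion.** We have obtained

$$F=\det(I-zM)+z^\nu w\,\phi$$

for every real polynomial $\phi$, and hence, in the limit, for every real entire $\phi$. Interpolation as in Proposition 9 gives $F=e^q$ in the forced case and $F=(1-z)e^q$ in the autonomous case.

In the autonomous case, almost every $C$ satisfies $C\dot\gamma(0)\neq0$ and $C\gamma(t)\ne C\gamma(0)$ for $0<t<T$. Indeed, the exceptions lie in a subspace of codimension two or in a $C^1$ one-parameter family of such subspaces. For such $C$, the output values taken near time 0 are taken only once per period. A gain supported near time 0 is then a continuous function of the output, and we conclude as in Lemma 7.

**One input and one output.** Let $n\ge3$ and $\mathbf 1=(1,\dots,1)^{\mathsf T}$. Choose a vector field $f_0$ that leaves the hyperplane $\mathbf 1^{\mathsf T}x=0$ invariant and whose restriction to it has a periodic orbit with distinct multipliers. Put $f(x)=f_0(x)+\lambda\mathbf 1\mathbf 1^{\mathsf T}x$.

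The orbit persists. For large $\lambda$ its multipliers are distinct, and all entries of $A(t)$, hence of $M$, are positive. The eigenvector $\dot\gamma(0)$ has entries of both signs, so the Perron root of $M$ exceeds 1.

For $B=e_1$ and $C=e_1^{\mathsf T}$, the matrix $BKC$ is diagonal. So $MG_K(w)$ has positive entries for all real $w$, whatever the gain. The Perron root of $zMG_K(w)$ must then equal 1 at some $z\in(0,1)$, and the orbit is unstable.

For nearby $(B,C)$, a linear change of coordinates close to the identity makes $BC$ diagonal and keeps $A(t)$ positive. Stabilization therefore fails on an open set of pairs. ∎

## 7. Constant gains

### 7.1 A topological obstruction

For a periodic orbit of a vector field and $X\in\mathbb R^{n\times n}$, let $\Psi(X)$ be the monodromy matrix of $\dot y=(A(t)+X)y$. Put

$$D(X)=\det(I-\Psi(X)).$$

**Lemma 11.** *If $D<0$ on the boundary of a compact neighbourhood $\Omega$ of $0\in\mathbb R^{n\times n}$, then the orbit is unstable for every equation* (3).

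*Proof.* Put $\mathcal K(z)=\sum_j(z^j-1)K_j$, and consider the path

$$X(z)=\frac{\log z}{T}I+\mathcal K(z),\qquad0<z\le1.$$

It has $X(1)=0$ and tends to infinity as $z\to0$, so it meets $\partial\Omega$. The function

$$D(X(z))=\det\big(I-z\Psi(\mathcal K(z))\big)$$

is negative there and tends to 1 as $z\to0$. It therefore vanishes at some $z\in(0,1)$.

For this $z$, the equation $\dot y=(A+\mathcal K(z))y$ has a nonzero solution with $y(t-T)=zy(t)$. This is an exponentially growing solution of the variational equation of (3). Apply Proposition 5 with period $JT$. ∎

The same proof gives a growing variational solution for any absolutely summable sequence $(K_j)$. This includes extended delayed feedback with constant gain.

The hypothesis of Lemma 11 is open under $C^1$ perturbations of a vector field with a hyperbolic orbit. To prove Theorem 3, it remains to construct one example.

### 7.2 Construction

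Let $\mathfrak s$ be the space of real traceless $n\times n$ matrices, with Frobenius norm $|X|$. Write $\operatorname{Ad}_PX=PXP^{-1}$.

**Lemma 12.** *For $n\ge3$, the convex hull of $\{\operatorname{Ad}_P:P\in SL_n(\mathbb R)\}$ is all of $\operatorname{End}(\mathfrak s)$.*

*Proof.* Otherwise there are a linear functional $\lambda\ne0$ and a constant $c>0$ with $\phi(P):=\lambda(\operatorname{Ad}_P)\le c$ for all $P$.

Only scalar matrices commute with $SO(n)$, so the average of $\operatorname{Ad}_O$ over $SO(n)$ vanishes on $\mathfrak s$. Each function $O\mapsto\phi(PO)$ thus has mean zero, and hence $L^1$ norm at most $2c$. These functions lie in a fixed finite-dimensional space of continuous functions, so they are uniformly bounded. Hence $\phi$ is bounded.

For an off-diagonal matrix unit $E_{ab}$, the bounded polynomial $s\mapsto\phi(P(I+sE_{ab}))$ is constant. Elementary matrices generate $SL_n$, so $\phi$ is constant, and therefore zero. But the adjoint representation is absolutely irreducible, so the $\operatorname{Ad}_P$ span $\operatorname{End}(\mathfrak s)$ by Burnside's theorem. Thus $\lambda=0$, a contradiction. ∎

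For a piecewise continuous path $P:[0,\tau]\to GL_n(\mathbb R)$ and $X\in\mathfrak s$, let $\Phi_P(X)$ be the value at time $\tau$ of the solution of

$$\dot\Phi=P(t)^{-1}XP(t)\,\Phi,\qquad\Phi|_{t=0}=I.$$

Let $\mathcal S$ consist of the maps $\mathfrak s\to SL_n$ that, for every $\tau>0$, are locally uniform limits of maps $\Phi_P$ with $P:[0,\tau]\to SL_n$ piecewise constant. It is closed under limits and, by concatenation, under products.

By Lemma 12 and the Lie–Trotter formula, $X\mapsto e^{\mathcal LX}$ belongs to $\mathcal S$ for every linear map $\mathcal L:\mathfrak s\to\mathfrak s$. The commutator formula

$$e^{[V,V']}=\lim_{k\to\infty}\big(e^{V/k}e^{V'/k}e^{-V/k}e^{-V'/k}\big)^{k^2}$$

then shows that $X\mapsto e^{[\mathcal LX,\mathcal L'X]}$ belongs to $\mathcal S$.

Let $\Sigma=E_{32}-E_{23}$, and write $\pi\Sigma=[V,V']$ with $V,V'\in\mathfrak{so}(3)\subset\mathfrak s$. Take $\mathcal LX=X_{ab}V$ and $\mathcal L'X=X_{ab}V'$, and multiply over all $a,b$. This gives

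$$\big(X\mapsto e^{\pi|X|^2\Sigma}\big)\in\mathcal S.\tag{14}$$

**The model.** Take $T=1$, and put

$$M=\operatorname{diag}\big(\mu,1,\tfrac12,\tfrac18,\dots,\tfrac18\big),$$

$$\Omega=\{\theta I+X:\ X\in\mathfrak s,\ |X|\le1,\ \mu^{-1/2}\le e^\theta\le4\}.$$

Then

$$\det\big(I-e^\theta Me^{\pi|X|^2\Sigma}\big)=(1-e^\theta\mu)\,\det(I_2-N)\,(1-e^\theta/8)^{n-3},$$

where $N$ is $e^\theta\operatorname{diag}(1,\frac12)$ times the rotation through $\pi|X|^2$. On $\Omega$ the first factor is negative and the last is positive. The middle factor is positive on each part of $\partial\Omega$:

* If $e^\theta=\mu^{-1/2}$, then $\|N\|<1$.
* If $e^\theta=4$, then $\|N^{-1}\|<1$ and $\det(I_2-N)=\det N\det(I_2-N^{-1})>0$.
* If $|X|=1$, then $N$ is diagonal with negative entries.

By (14), there is a piecewise constant path $P$ on $[0,1]$, with successive values $P_1,\dots,P_l\in SL_n$, such that

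$$\det\big(I-e^\theta M\Phi_P(X)\big)<0\quad\text{on }\partial\Omega.\tag{15}$$

**Realization by a vector field.** Multiplying $P(t)$ by a positive scalar function does not change $\Phi_P$. We use this freedom twice.

Choose a smooth path $Z:\mathbb R\to GL_n^+$ with $Z(s+1)=Z(s)M$ and $Z(s_j)=P_j$, where $0<s_1<\dots<s_l<1$. Arrange also that $Z(s)e_2$ takes each of the values $\pm e_i$. This is possible because $GL_n^+$ is connected and acts transitively on nonzero vectors.

Consider the integrals $\int_0^1\sigma Ze_2\,ds$, with $\sigma>0$ smooth and 1-periodic. They form a convex cone whose closure contains all $\pm e_i$. The cone is therefore $\mathbb R^n$, and we can choose $\sigma$ so that the integral is zero. Then $v=\sigma Ze_2$ is the velocity of a closed immersed curve.

Since $n\ge3$, this curve has arbitrarily $C^1$-close smooth embedded approximations $\xi$. Put

$$\tilde Z=\Big(I+\frac{(\xi'-v)v^{\mathsf T}}{|v|^2}\Big)\sigma Z.$$

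Then $\xi'=\tilde Ze_2$ and $\tilde Z(s+1)=\tilde Z(s)M$. For a close enough approximation, (15) holds with $P_j$ replaced by $\tilde Z(s_j)$.

Next take increasing diffeomorphisms $s(t)$ of $\mathbb R$, with $s(0)=0$ and $s(t+1)=s(t)+1$, that converge almost everywhere to $s_j$ on the $j$-th interval of constancy of $P$. Put

$$\gamma(t)=\xi(s(t)),\qquad Y(t)=s'(t)\tilde Z(s(t)).$$

Then $\dot\gamma=Ye_2$ and $Y(t+1)=Y(t)M$. The operators $X\mapsto Y(t)^{-1}XY(t)$ are uniformly bounded on $[0,1]$ and converge almost everywhere. By Gronwall's inequality, we can fix $s(t)$ so that (15) holds with $\Phi_Y$ in place of $\Phi_P$.

Let $A=\dot YY^{-1}$. This matrix is 1-periodic, and $\ddot\gamma=A\dot\gamma$. Let $\vartheta(x)\in\mathbb R/\mathbb Z$ be the phase given by a tubular neighbourhood of $\gamma$. Define

$$f(x)=\dot\gamma(\vartheta(x))+A(\vartheta(x))\big(x-\gamma(\vartheta(x))\big)$$

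near $\gamma$, and extend $f$ by a cutoff. Then $f(\gamma)=\dot\gamma$ and

$$Df(\gamma)=A+(\ddot\gamma-A\dot\gamma)D\vartheta=A.$$

So $\gamma$ is an orbit of minimal period 1 whose monodromy matrix is similar to $M$. Finally,

$$\Psi(\theta I+X)=e^\theta\,Y(0)M\Phi_Y(X)Y(0)^{-1}.$$

Hence $D<0$ on $\partial\Omega$, and Lemma 11 proves Theorem 3. ∎

### 7.3 The equation of Gurevich and Ron

Consider the system of [7],

$$\dot x=kH-\Lambda x+u,\qquad h\text{ linear}.$$

Suppose the orbit has two switches, half a period apart, and $\dot\gamma(t+T/2)=-\dot\gamma(t)$. Both saltation matrices then equal one matrix $S$. For a constant gain $K$, formula (8) becomes

$$F(z)=\det\big(I-zL(z)^2\big),\qquad L(z)=Se^{((z-1)K-\Lambda)T/2}.$$

**Proposition 13.** *If $\det(I-Se^{-\Lambda T/2})<0$, the orbit is unstable for every constant gain.*

*Proof.* We apply Nakajima's sign argument over half a period; compare [11]. The function $F(\zeta^2)$ has the factor $\det(I-\zeta L(\zeta^2))$. This factor equals 1 at $\zeta=0$ and is negative at $\zeta=1$. So $F$ has a zero in $(0,1)$. ∎

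For an explicit example, take

$$\dot x_1=H+u_1,\qquad\dot x_2=H-x_2+u_2,\qquad h=3x_2-x_1,\qquad\beta=-\alpha=1-\tfrac12\log2.$$

There is an orbit of period $2\log2$. It consists of the arc

$$\big(t-\tfrac12\log2,\ 1-\tfrac43e^{-t}\big),\qquad0\le t\le\log2,$$

on which $H=1$ and $\dot h=4e^{-t}-1>0$, followed by its negative. Here

$$S=\begin{pmatrix}3&-6\\2&-5\end{pmatrix},\qquad Se^{-\Lambda T/2}=\begin{pmatrix}3&-3\\2&-5/2\end{pmatrix}.$$

The second matrix has eigenvalues $-1$ and $3/2$, so the multipliers are 1 and $9/4$. By Proposition 13, no constant gain stabilizes this orbit. By Theorem 1, a state-dependent gain stabilizes it at any prescribed rate.

## 8. Scope

The stability statements are local. The gains constructed here use the linearization along the orbit and may be large; we give no bound on their size or on the basin of attraction. Theorem 3 rules out a generic stabilization theorem for constant gains when $n\ge3$. It does not classify the orbits that admit a constant gain, and it does not cover smooth planar systems.
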